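# Uniform Bias Correction for Persistent Panel Local Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual corrections for the Nickell bias of panel local projections break down at some degrees of persistence. The half-panel jackknife, for example, leaves a first-order bias at local-to-unity roots. We determine when a correction can be valid uniformly over panel vector autoregressions with unrestricted coefficients, fixed effects, and initial values. If the shock is observed, we construct an estimator whose $t$-statistic is uniformly asymptotically normal as $N\to\infty$, with no restriction on $N/T$ and with $T$ possibly fixed. It has the variance of the fixed-effect estimator whenever the horizon $h$ is small relative to $T$. If the shock must be recovered as an innovation, uniform bias correction is possible if and only if $N(h+1)^2/T^2\to0$. An analytical correction is valid throughout this range and attains the minimax rate outside it.

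## 1. Introduction

The local projection (LP) method of Jordà (2005) is often applied to panels with $N$ units and $T$ periods by means of the fixed-effect (FE) estimator. That estimator inherits the bias described by Nickell (1981). For stationary data, Herbst and Johannsen (2024) correct the bias analytically. Mei, Sheng, and Shi (2026) use the half-panel jackknife (HPJ) of Dhaene and Jochmans (2015) and justify it when $N/T^3\to0$.

Dhaene and Juodis (2026), henceforth DJ, examine both corrections when the shock is observed and the outcome has autoregressive root $\exp(-cT^{-\gamma})$. The analytical correction fails for $\gamma\ge1$, and the HPJ fails at $\gamma=1$. For $\gamma\ne1$, the HPJ is asymptotically unbiased under rate conditions that tighten to $N\ll T$ as $\gamma$ approaches one. DJ take the horizon as fixed and the initial deviation as zero. They leave multiple persistent controls and residualized shocks open.

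Other work covers parts of the problem. Liao, Mei, and Shi (2024) treat panel predictive regressions, with an extension to LPs, for regressors ranging from stationary to locally explosive. They require $N/T$ to converge to a finite limit and restrict the initial values, but allow more general errors than we do. Everaert (2026), as described by DJ, gives a fixed-$T$ correction under stationarity. For the coefficient of the panel AR(1) model, uniform or identification-robust inference is developed by Chao and Phillips (2019), Bun and Kleibergen (2022), and Kruiniger (2025).

**This paper.** We consider a panel VAR($p$) with no restriction on the coefficients. Unit roots of any order, cointegration, local-to-unity roots, and explosive roots are all included. Fixed effects and initial values are arbitrary, and $h$ may grow with $T$. There are three contributions.

*i)* For observed shocks, we give an estimator with uniformly valid normal inference as $N\to\infty$, for all $h+1\le T/5$ (Proposition 3). In the model of DJ, this removes the exception at $\gamma=1$, all conditions relating $N$ to $T$, and the assumption on the initial condition. For fixed $h$ and $T\to\infty$, the asymptotic variance is the same as theirs.

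*ii)* For residualized shocks, as in Montiel Olea and Plagborg-Møller (2021), we give an analytical correction that is uniformly valid when $N(h+1)^2/T^2\to0$ (Proposition 2). It rests on a convergence rate for the Gaussian quasi-likelihood estimator that holds uniformly in $T$ and over the whole parameter space (Proposition 1).

*iii)* We prove that no estimator can relax the condition in *ii)*, and that ours has the optimal rate when the condition fails (Proposition 4).

Several ingredients are known. Subtracting the expected score follows Kiviet (1995) and Hahn and Kuersteiner (2002). The likelihood is the random-effects likelihood of Anderson and Hsiao (1982) and Binder, Hsiao, and Pesaran (2005). Bun, Carree, and Juodis (2017) discuss the role of its nonnegativity constraint. The rate $N^{-1/4}$ at the unit root of a fixed-$T$ AR(1) model is due to Kruiniger (2013) and Ahn and Thomas (2023). Forward and backward demeaning appear in Arellano and Bover (1995) and Hayakawa (2009), although we exchange their roles. To our knowledge, the uniform results and the sharp threshold are new.

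**Organization.** Section 2 introduces the model and the estimators, and Section 3 states the results. Section 4 draws practical implications, and Section 5 concludes. Appendix A contains the proofs.

## 2. The panel LP setup

### 2.1. The setting

Let $w_{i,t}\in\mathbb R^k$, $k\ge2$, have the impulse variable $x_{i,t}$ as its first element and the outcome $y_{i,t}$ as its second. With controls $c_{i,t-1}:=(w_{i,t-1}',\dots,w_{i,t-p}')'$, suppose that
$$
w_{i,t}=a_i+Ac_{i,t-1}+\Theta_0\xi_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T. \tag{1}
$$
Here $c_{i,0}$ is observed, $\xi_{i,t}$ is a standardized innovation, and $\Theta_0$ is the lower Cholesky factor of a positive definite matrix $\Sigma$. Write $A=(A_1,\dots,A_p)$ and $\sigma_x^2:=\Sigma_{11}$. The shock of interest is $\sigma_x\xi_{i,t,1}$. We call it *observed* if the first row of $A$ is known to be zero, so that $x_{i,t}$ equals the shock up to a unit-specific mean. Otherwise it is *residualized*.

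Define $\Theta_j:=\sum_{q=1}^pA_q\Theta_{j-q}$ for $j\ge1$, with $\Theta_j=0$ for $j<0$, and let $\psi_j'$ be the second row of $\Theta_j$. Fix a horizon $h$ and put $T_h:=T-h$ and $\ell:=h+1$. Iterating (1) gives the LP regression
$$
y_{i,t+h}=\eta_i+\theta x_{i,t}+\delta'c_{i,t-1}+u_{i,t},\qquad
u_{i,t}=\sum_{j=0}^h\varphi_j'\xi_{i,t+h-j},\qquad t=1,\dots,T_h. \tag{2}
$$
The impulse response is $\theta=\psi_{h,1}/\sigma_x$. For $j<h$, $\varphi_j=\psi_j$, while $\varphi_h$ is $\psi_h$ with its first element replaced by zero. The dependence of (2) on $h$ is left implicit. Let
$$
\sigma_h^2:=\sum_{j=0}^h\|\varphi_j\|^2>0,\qquad \tau_h:=\sigma_h/\sigma_x .
$$
An estimator that knew $\eta_i$, $\delta$, and the shock would have asymptotic standard error $\tau_h/\sqrt{NT_h}$. This is our benchmark.

The model of DJ is $y_{i,t}=\alpha y_{i,t-1}+(1-\alpha)\mu_i+\theta_0x_{i,t}+\varepsilon_{i,t}$ with iid $x_{i,t}$. It is the observed-shock case with $k=2$, $p=1$, and $A=\operatorname{diag}(0,\alpha)$. The control $x_{i,t-1}$ is then redundant, and $x_{i,0}$ may be set to zero. In that model,
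$$
\tau_h^2=\frac{\alpha^{2h}\sigma_\varepsilon^2+(\sigma_\varepsilon^2+\theta_0^2\sigma_x^2)\sum_{q<h}\alpha^{2q}}{\sigma_x^2},
$$
whose limit is the asymptotic variance of the FE and HPJ estimators in their Propositions 3 and 4.

### 2.2. The weak-exogeneity bias

Let $z_{i,t}:=(x_{i,t},c_{i,t-1}')'$ and $\beta:=(\theta,\delta')'$. Stack $z_{i,t}'$, $y_{i,t+h}$, and $u_{i,t}$ over $t\le T_h$ into $Z_i$, $y_i$, and $u_i$, and let $M$ be the demeaning matrix. Since $\operatorname E[z_{i,t}u_{i,t}]=0$, the expected FE score $\operatorname E[Z_i'Mu_i]$ equals
$$
b(A,\Sigma):=-\frac1{T_h}\sum_{s,t=1}^{T_h}\operatorname{cov}(z_{i,t},u_{i,s})
=-\sum_{r=1}^{T_h-1}\Big(1-\frac r{T_h}\Big)\sum_{j=0}^h\Phi_{r-h+j}\varphi_j . \tag{3}
$$
The matrix $\Phi_j$ stacks the first row of $\Theta_j$ on top of $\Theta_{j-1},\dots,\Theta_{j-p}$.

Formula (3) is exact and involves neither the fixed effects nor the initial values. Near a unit root, however, it is sensitive to changes of order $1/T$ in $A$. This is also the order of the error of the FE estimator of $A$, so a better first step is needed.

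### 2.3. Bias correction

For $\tilde\vartheta=(\tilde A,\tilde\Pi,\tilde\Sigma,\tilde\Omega)$ with $\tilde\Sigma\succ0$ and $\tilde\Omega\succeq0$, let $\tilde r_i$ stack the residuals $w_{i,t}-\tilde Ac_{i,t-1}-\tilde\Pi c_{i,0}$ over $t=1,\dots,T$. Define
$$
\mathcal Q(\tilde\vartheta):=\log\det\tilde R+\frac1N\sum_{i=1}^N\tilde r_i'\tilde R^{-1}\tilde r_i,\qquad
\tilde R:=I_T\otimes\tilde\Sigma+\mathbf 1\mathbf 1'\otimes\tilde\Omega . \tag{4}
$$
Let $\hat\vartheta$ be any value with $\mathcal Q(\hat\vartheta)\le\inf\mathcal Q+1/N$. The random-effects form of (4) is only a working model, and no distribution is assumed for $a_i$. The bias-corrected estimator is
$$
\hat\beta_{BC}:=\Big(\sum_iZ_i'MZ_i\Big)^{-1}\Big(\sum_iZ_i'My_i-N\,b(\hat A,\hat\Sigma)\Big). \tag{5}
$$
Omitting the last term gives $\hat\beta_{FE}$. We write $\hat\tau_h$ for $\tau_h$ evaluated at $(\hat A,\hat\Sigma)$.

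An observed shock permits a further step. For $2h+2\le t\le T-2h-1$, define
$$
x^f_{i,t}:=x_{i,t}-\frac1{T-t-2h}\sum_{s=t+2h+1}^Tx_{i,s},\qquad
q^b_{i,t}:=q_{i,t}-\frac1{t-2h-1}\sum_{s=1}^{t-2h-1}q_{i,s},
$$
where $q_{i,t}$ is any series. With $v_{i,t}:=y_{i,t+h}-\hat\delta_{BC}'c_{i,t-1}$, the forward–backward estimator and its clustered standard error are
$$
\hat\theta_{FB}:=\frac{\sum_{i,t}x^f_{i,t}v^b_{i,t}}{\sum_{i,t}x^f_{i,t}x^b_{i,t}},\qquad
\widehat{\mathrm{se}}^2:=\frac{\sum_i\big(\sum_tx^f_{i,t}(v^b_{i,t}-\hat\theta_{FB}x^b_{i,t})\big)^2}{\big(\sum_{i,t}x^f_{i,t}x^b_{i,t}\big)^2}. \tag{6}
$$
The instrument $x^f_{i,t}$ contains only shocks dated $t$ or later, so it is uncorrelated with the backward-demeaned controls. The moment condition behind (6) therefore holds for every value of the control coefficient, right or wrong.

All these estimators exist with probability tending to one. They may be defined arbitrarily on the complementary event.

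## 3. Asymptotic results

### 3.1. Data-generating process

Fix $k$, $p$, and $\kappa\ge k(k+2)$. The lower bound on $\kappa$ admits Gaussian innovations.

**Assumption 1 (Random variables).**

i) $\xi_{i,t}$ is iid over $i$ and $t$, with mean zero, covariance matrix $I_k$, and $\operatorname E\|\xi_{i,t}\|^4\le\kappa$.

ii) $\xi_{i,t,1}$ is independent of the other elements of $\xi_{i,t}$.

iii) $a_i$ and $c_{i,0}$ are nonrandom.

**Assumption 2 (Sample sizes).** $N\to\infty$, $T\ge2p+2$, and $0\le h\le T/2$.

Let $\mathcal P$ be the set of all data-generating processes (DGPs) satisfying (1) and Assumption 1. No bounds are placed on $A$, $\Sigma$, $a_i$, or $c_{i,0}$. Random effects and initial values that are independent of the innovations are covered by conditioning.

Limits are taken along arbitrary sequences in which $T$, $h$, and $P\in\mathcal P$ depend on $N$. In particular, $T$ may stay bounded. A statement that holds along every such sequence holds uniformly over $\mathcal P$. The key quantity is
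$$
\rho:=\frac{N\ell^2}{T^2}.
$$

### 3.2. Bias approximations

Let $\mathcal T$ be the $kT\times kT$ matrix with $(t,s)$ block $\Theta_{t-s}$, and let $\hat{\mathcal T}$ be its value at $(\hat A,\hat\Sigma)$. The following result controls the estimated responses at all lags simultaneously, in spectral norm and relative to their true size.

**Proposition 1.** *Under Assumptions 1–2,* $\ \|\mathcal T^{-1}\hat{\mathcal T}-I\|=O_P(N^{-1/4})$.

The proof has two parts. The Gaussian Kullback–Leibler divergence between the true and fitted models is $O_P(1/N)$, because the criteria (4) span a linear space whose dimension does not depend on $T$. A deterministic inequality then shows that this divergence dominates the fourth power of the norm above. The inequality uses the constraint $\tilde\Omega\succeq0$.

Proposition 1 implies that the estimated correction reduces the worst-case order of the FE bias by the factor $N^{-1/4}$.

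### 3.3. Asymptotic distribution

**Proposition 2.** *Under Assumptions 1–2,*
$$
\frac{\sqrt{NT_h}\,(\hat\theta_{BC}-\theta)}{\tau_h}=S_N+O_P(\rho^{1/4}),\qquad
S_N:=\frac{\sum_i\sum_{t\le T_h}\xi_{i,t,1}u_{i,t}}{\sigma_h\sqrt{NT_h}}\xrightarrow{d}\mathcal N(0,1), \tag{7}
$$
*and $\hat\tau_h/\tau_h\xrightarrow{p}1$. Hence $\sqrt{NT_h}(\hat\theta_{BC}-\theta)/\hat\tau_h\xrightarrow{d}\mathcal N(0,1)$ whenever $\rho\to0$. The FE estimator satisfies (7) with remainder $O_P(\sqrt{N\ell/T})$.*

For fixed $h$, the correction thus extends uniform validity from $N=o(T)$ to $N=o(T^2)$. When the shock is observed, no such condition is needed.

**Proposition 3.** *Let Assumptions 1–2 hold, let the shock be observed, and let $\ell\le T/5$. Then:*

a) $(\hat\theta_{FB}-\theta)/\widehat{\mathrm{se}}\xrightarrow{d}\mathcal N(0,1)$.

b) $\widehat{\mathrm{se}}^2=(1+o_P(1))\,\omega\,\tau_h^2/(NT_h)$, *where $\omega$ is nonrandom and*
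$$
1\le\omega\le1+C\,\frac{\ell}{T}\log\frac T\ell
$$
*for a constant $C$ that depends only on $(k,p,\kappa)$.*

c) *If $\ell/T\to0$, then $\omega\to1$, and a) and b) remain true with $\hat\delta_{FE}$ in place of $\hat\delta_{BC}$.*

In the model of DJ, with $h$ fixed and $N,T\to\infty$ at any relative rate, Proposition 3 gives
$$
\sqrt{NT}(\hat\theta_{FB}-\theta)/\tau_h\xrightarrow{d}\mathcal N(0,1)
$$
uniformly over $\alpha\in\mathbb R$. By part c), this requires only the FE estimate of $\delta$.

### 3.4. Limits to uniformity

The condition $\rho\to0$ in Proposition 2 is not a weakness of the estimator.

**Proposition 4.** *Let Assumption 2 hold, and let $\hat\theta$ be any estimator.*

a) *For every $N$,*
$$
\sup_{P\in\mathcal P}P\Big(\frac{\sqrt{NT_h}\,|\hat\theta-\theta|}{\tau_h}\ge\frac{\rho^{1/4}}{32}\Big)\ge\frac14 .
$$

b) *If $\limsup\rho>0$, then $\sqrt{NT_h}(\hat\theta-\theta)/\tau_h$ cannot converge to $\mathcal N(0,1)$ uniformly over $\mathcal P$. This remains so if $\tau_h$ is multiplied by a positive, uniformly bounded factor that depends on the DGP.*

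c) *Fix $\gamma\in(0,1]$, and replace $\xi_{i,t}$ in (1) by $(1-\gamma/T)^{(t-1)/2}\xi_{i,t}$, keeping the definitions of $\theta$ and $\tau_h$. In this model, a) holds with $\gamma\sqrt{N\ell/T}$ in place of $\rho^{1/4}$, and b) holds with $N\ell/T$ in place of $\rho$.*

Combining Propositions 2 and 4 settles the residualized case.

**Corollary 1.** *Under Assumption 2, an estimator with $\sqrt{NT_h}(\hat\theta-\theta)/\tau_h\xrightarrow{d}\mathcal N(0,1)$ uniformly over $\mathcal P$ exists if and only if $N(h+1)^2/T^2\to0$. If $\rho$ is bounded away from zero, the minimax rate of $|\hat\theta-\theta|/\tau_h$ is $\sqrt{h+1}\,N^{-1/4}T^{-1}$, and $\hat\theta_{BC}$ attains it.*

The lower bound uses Gaussian DGPs with roots in $[0,1]$. It compares a driftless random walk with a slowly mean-reverting process whose initial deviation has about twice the stationary variance. It therefore applies to classes that leave the initial condition unrestricted. Part c) builds on the failure of identification under geometrically changing variances noted by Alvarez and Arellano (2022).

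## 4. Takeaways for empirical researchers

### 4.1. With an observed shock, persistence need not be diagnosed

The interval $\hat\theta_{FB}\pm1.96\,\widehat{\mathrm{se}}$ has asymptotic coverage 95% whatever the roots of the system. It requires no tuning parameter. Its cost is the use of $T-4h-2$ regression dates instead of $T-h$, which matters when $h/T$ is not small.

### 4.2. With a residualized shock, the horizon matters

The usual interval around $\hat\theta_{BC}$ is justified when $(h+1)\sqrt N$ is small relative to $T$. Otherwise it must be widened. By (7), for any sequence $L_N\to\infty$, the interval
$$
\hat\theta_{BC}\pm\big(1.96+L_N\rho^{1/4}\big)\frac{\hat\tau_h}{\sqrt{NT_h}}
$$
has uniform asymptotic coverage of at least 95% under Assumptions 1–2.

### 4.3. Uniform correction needs structure

Unlike the HPJ, the estimator (5) uses the dynamic model and the constancy of the innovation variance. Proposition 4c) shows that some such restriction is unavoidable for residualized shocks. If the variance may drift by even a small fixed percentage over the sample, no method is uniformly valid unless $N(h+1)/T\to0$. This includes every jackknife and bootstrap correction.

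## 5. Conclusions

Uniform bias correction for panel LPs is possible for observed shocks at any ratio of $N$ to $T$. For residualized shocks, it is possible exactly when $N(h+1)^2/T^2\to0$. The local-to-unity gap in the results of DJ is therefore specific to the corrections they study, and a barrier common to all methods appears once the shock has to be estimated.

Our analysis assumes a correctly specified lag order, common slopes, iid innovations, and no time effects. Proposition 1 concerns a global near-minimizer of a criterion that need not be convex. We report no simulations, and the finite-sample ranking of these estimators against the HPJ remains to be studied.

## Appendix A. Proofs

### Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. The constant $C$ depends only on $(k,p,\kappa)$ and may change from line to line. The matrix $M=I_m-\mathbf 1\mathbf 1'/m$ has whatever order $m$ the context requires. The vector $\xi_i\in\mathbb R^{kT}$ stacks the $\xi_{i,t}$.

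Let $\mathcal A$ be the block lower-triangular Toeplitz matrix with $I_k$ on the diagonal and $-A_q$ on the $q$th subdiagonal. Then $\det\mathcal A=1$ and $\mathcal T=\mathcal A^{-1}(I_T\otimes\Theta_0)$. A tilde or a hat denotes evaluation at $\tilde\vartheta$ or $\hat\vartheta$.

For $\lambda\ge0$, let $\Gamma(\lambda)$ be the lower Cholesky factor of $I_T+\lambda\mathbf 1\mathbf 1'$, and put $\lambda_t:=\lambda/(1+t\lambda)$. Define $\mu_t$ from $\mu\ge0$ in the same way.

### A.1. Auxiliary lemmas

**Lemma 1.**

a) *For nonrandom $m$ and $G$,* $\operatorname{var}(m'\xi_i+\xi_i'G\xi_i)\le C(\|m\|^2+\|G\|_F^2)$.

b) *Let $\zeta_1,\zeta_2,\dots$ be independent vectors of dimension at most $k$, with mean zero, identity covariance matrix, and $\operatorname E\|\zeta_j\|^4\le\kappa$. Any finite sum $U=\sum_{j<l}\zeta_j'G_{jl}\zeta_l$ satisfies $\operatorname EU^2=\sum_{j<l}\|G_{jl}\|_F^2$ and $\operatorname EU^4\le C(\operatorname EU^2)^2$.*

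**Lemma 2.**

a) *If $x\in\mathbb R^m$ has at least $j$ zero entries, then $\|Mx\|^2\ge(j/m)\|x\|^2$.*

b) *If $L$ is a strictly lower-triangular Toeplitz matrix, then $\|L\|_F\le5\|ML\|_F$.*

**Lemma 3.** *Let $T\ge4$, $\lambda,\mu\ge0$, and $d_t:=\lambda_t-\mu_t$. Let $G$ be a $T\times T$ lower-triangular Toeplitz matrix with entries $g_{t-s}$. If the strictly lower-triangular part of $\Gamma(\lambda)^{-1}G\,\Gamma(\mu)$ has Frobenius norm at most $\epsilon$, then*
$$
\|G-g_0I\|_F^2\le C(|g_0|\epsilon+\epsilon^2),\qquad |g_0|\,d_{T-1}^2\le C\epsilon .
$$

**Lemma 4.** *Let $T\ge4$. For parameter values $\vartheta$ and $\tilde\vartheta$ as in (4), put $H:=\tilde{\mathcal A}\mathcal A^{-1}$ and*
$$
\Delta_0:=\operatorname{tr}(\tilde R^{-1}HRH')-kT-\log\det(\tilde R^{-1}R).
$$
*There is an $\epsilon_0>0$, depending only on $k$, such that $\Delta_0\le\epsilon^2$ with $0\le\epsilon\le\epsilon_0$ implies $\|\mathcal T^{-1}\tilde{\mathcal T}-I\|\le C\sqrt\epsilon$.*

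**Proof of Lemma 1.** For a), split $\xi_i'G\xi_i$ into terms with one date and terms with two distinct dates. The former are independent, with variances at most $\kappa\|G_{tt}\|_F^2$. The latter are uncorrelated, with total variance $\sum_{s<t}\|G_{st}+G_{ts}'\|_F^2\le2\|G\|_F^2$. The linear term has variance $\|m\|^2$.

For b), the second moment follows from orthogonality. The Burkholder and Minkowski inequalities give $\|\sum_je_j\|_{L^4}^2\le C\sum_j\|e_j\|_{L^4}^2$ for martingale differences $e_j$ in $\mathbb R^k$. Applying this first in $l$ and then in $j$,
$$
\|U\|_{L^4}^2\le C\sum_l\Big\|\sum_{j<l}G_{jl}'\zeta_j\Big\|_{L^4}^2\le C\sum_{j<l}\|G_{jl}\|_F^2 .\qquad\square
$$

**Proof of Lemma 2.** By the Cauchy–Schwarz inequality, $(\mathbf 1'x)^2\le(m-j)\|x\|^2$, which gives a).

For b), let $L$ have order $m$ and put $n:=\lceil m/2\rceil$. Each of the last $n$ columns has at least $m/2$ zeros. By a), these columns have Frobenius norm at most $\sqrt2\|ML\|_F$. The first $n$ rows have the same Frobenius norm, because $L$ is triangular and Toeplitz. Write $L=ML+\mathbf 1\bar l'$. Restricting this identity to the first $n$ rows gives $\sqrt n\|\bar l\|\le(1+\sqrt2)\|ML\|_F$. Hence $\|L\|_F\le(3+\sqrt2)\|ML\|_F$. $\square$

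**Proof of Lemma 3.** *Step 1: factorization.* We have $\lambda_{t-1}-\lambda_t=\lambda_{t-1}\lambda_t$. Direct multiplication using this identity shows that
$$
\Gamma(\lambda)=U(\lambda)\operatorname{diag}(1+\lambda_{t-1})^{1/2},
$$
where $U(\lambda)$ is unit lower triangular and, for $t>s$,
$$
U(\lambda)_{ts}=\lambda_s,\qquad (U(\lambda)^{-1})_{ts}=-\lambda_{t-1}.
$$
Let $F:=U(\lambda)U(\mu)^{-1}$. Since $\lambda_s=\lambda_{t-1}+\sum_{s<j<t}\lambda_j\lambda_{j-1}$, we obtain for $t>s$
$$
F_{ts}=\lambda_s-\mu_{t-1}-\sum_{s<j<t}\lambda_j\mu_{j-1}=d_{t-1}+\sum_{s<j<t}\lambda_jd_{j-1}. \tag{A.1}
$$
The matrix $Y:=G-g_0F$ is strictly lower triangular, and $\Gamma(\lambda)^{-1}F\,\Gamma(\mu)$ is diagonal. Hence $Y=\Gamma(\lambda)E\,\Gamma(\mu)^{-1}$, where $E$ is the strictly lower-triangular part in the statement. Now $M\Gamma(\lambda)\Gamma(\lambda)'M=M$ and $\|\Gamma(\mu)^{-1}\|\le1$, so
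$$
\|MY\|_F\le\epsilon . \tag{A.2}
$$
Put $n:=\lfloor T/4\rfloor$, so that $T/7\le n\le T/4$. Lemma 2a), applied to the columns $s>n$, gives
$$
\sum_{n<s<t\le T}Y_{ts}^2\le7\epsilon^2 . \tag{A.3}
$$

*Step 2: the size of $d_t$.* Since $d_t=(\lambda-\mu)/((1+t\lambda)(1+t\mu))$, all $d_t$ have the same sign. Both $|d_t|$ and $\lambda_t$ are nonincreasing. Thus every term on the right of (A.1) shrinks in absolute value when $(t,s)$ is shifted to $(t+n,s+n)$. For $n<s<t\le T-n$, it follows that
$$
\begin{aligned}
|F_{ts}-F_{t+n,s+n}|&\ge|d_{t-1}|-|d_{t+n-1}|\\
&=|d_{t+n-1}|\big((1+n\lambda_{t-1})(1+n\mu_{t-1})-1\big)\ge n\,d_T^2 .
\end{aligned}
$$
The last inequality uses $\lambda_{t-1}+\mu_{t-1}\ge|d_{t-1}|$.

Because $G$ is Toeplitz, $g_0(F_{ts}-F_{t+n,s+n})=Y_{t+n,s+n}-Y_{ts}$. There are $\binom{T-2n}2\ge T^2/16$ such pairs $(t,s)$. Therefore (A.3) gives $g_0^2T^4d_T^4\le C\epsilon^2$. Since $|d_n|\le49|d_T|$, we conclude that
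$$
|g_0|\,T^2d_t^2\le C\epsilon\qquad\text{for all }t\ge n. \tag{A.4}
$$
This proves the second claim.

*Step 3: the size of $g_j$.* Put $\chi:=|g_0|\epsilon+\epsilon^2$. Since $\lambda_j\le1/j$, (A.1) gives $|F_{ts}|\le C|d_n|$ for $n<s<t$. By (A.3) and (A.4),
$$
\sum_{j=1}^{T-n-1}(T-n-j)g_j^2=\sum_{n<s<t\le T}(Y_{ts}+g_0F_{ts})^2\le C\chi . \tag{A.5}
$$
For $j\le2n$ we have $T-n-j\ge T/4$. Hence $\sum_{1\le j\le2n}(T-j)g_j^2\le C\chi$.

For $t-s>2n$, write
$$
g_{t-s}=g_{t-n-s}+(Y_{ts}-Y_{t-n,s})+g_0(F_{ts}-F_{t-n,s}).
$$
We bound the sum of squares of each term over these pairs. For the first term it is at most the left side of (A.5). For the second it is at most $4\|MY\|_F^2\le4\epsilon^2$, because differences within a column are unaffected by demeaning. For the third, (A.1) gives
$$
F_{ts}-F_{t-n,s}=d_{t-1}-d_{t-n-1}+\sum_{t-n\le j<t}\lambda_jd_{j-1}.
$$
This is at most $C|d_n|$ in absolute value, since $t-n-1\ge n$. By (A.4), the third sum is at most $C|g_0|\epsilon$.

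Altogether, $\|G-g_0I\|_F^2=\sum_{j\ge1}(T-j)g_j^2\le C\chi$. $\square$

**Proof of Lemma 4.** Choose matrices $P$ and $\tilde P$ such that
$$
\Sigma=PP',\quad\Omega=P\operatorname{diag}(\mu^{(b)})P',\qquad
\tilde\Sigma=\tilde P\tilde P',\quad\tilde\Omega=\tilde P\operatorname{diag}(\lambda^{(a)})\tilde P' ,
$$
with all $\mu^{(b)},\lambda^{(a)}\ge0$. Let $e_b$ be the $b$th unit vector in $\mathbb R^k$. Then $R=\Lambda\Lambda'$ with
$$
\Lambda:=(I_T\otimes P)\sum_b\Gamma(\mu^{(b)})\otimes e_be_b',
$$
and likewise $\tilde R=\tilde\Lambda\tilde\Lambda'$. The matrix $\mathcal K:=\tilde\Lambda^{-1}H\Lambda$ is block lower triangular and $\det H=1$. Hence
$$
\Delta_0=\sum_{t>s}\|\mathcal K_{ts}\|_F^2+\sum_t\big(\|\mathcal K_{tt}\|_F^2-k-\log\det\mathcal K_{tt}'\mathcal K_{tt}\big).
$$
Every summand is nonnegative. For small $\epsilon_0$, the summand for $t=T$ yields $\|\mathcal K_{TT}'\mathcal K_{TT}-I\|\le C\epsilon$.

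Let $\mathcal G:=(I_T\otimes\tilde P^{-1})H(I_T\otimes P)$. It is block lower-triangular Toeplitz, with diagonal block $W:=\tilde P^{-1}P$. Collect the $(a,b)$ entries of its blocks in a $T\times T$ matrix $\mathcal G^{ab}$, and define $\mathcal K^{ab}$ likewise. Then
$$
\mathcal K^{ab}=\Gamma(\lambda^{(a)})^{-1}\mathcal G^{ab}\,\Gamma(\mu^{(b)}),\qquad
(\mathcal K_{TT})_{ab}=W_{ab}\Big(\frac{1+\mu^{(b)}_{T-1}}{1+\lambda^{(a)}_{T-1}}\Big)^{1/2}.
$$
The last factor lies in $[2^{-1/2},2^{1/2}]$, so $|W_{ab}|\le C$. It differs from one by at most $|\lambda^{(a)}_{T-1}-\mu^{(b)}_{T-1}|$. Applying Lemma 3 to each pair $(a,b)$, with $g_0=W_{ab}$, gives
$$
\|\mathcal G-I_T\otimes W\|_F\le C\sqrt\epsilon,\qquad\|W-\mathcal K_{TT}\|\le C\sqrt\epsilon .
$$
In particular, $\|W'W-I\|\le C\sqrt\epsilon$.

Finally, $P=\Theta_0O$ and $\tilde P=\tilde\Theta_0\tilde O$ for orthogonal matrices $O$ and $\tilde O$. Thus
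$$
\tilde{\mathcal T}^{-1}\mathcal T=(I_T\otimes\tilde O)\,\mathcal G\,(I_T\otimes O').
$$
Its diagonal block $\tilde\Theta_0^{-1}\Theta_0=\tilde OWO'$ is lower triangular with a positive diagonal, and its singular values are within $C\sqrt\epsilon$ of one. Since the Cholesky factorization is smooth at the identity, this block is within $C\sqrt\epsilon$ of $I_k$. Hence $\|\tilde{\mathcal T}^{-1}\mathcal T-I\|\le C\sqrt\epsilon$. Inversion gives the claim for small $\epsilon_0$. $\square$

### A.2. Convergence rate of the first step

**Proof of Proposition 1.** Let $\Pi$ be a least-squares coefficient in the cross-sectional regression of $a_i$ on $c_{i,0}$. Let $\dot a_i$ be the residuals and $\Omega:=N^{-1}\sum_i\dot a_i\dot a_i'$. At the nonrandom value $\vartheta:=(A,\Pi,\Sigma,\Omega)$, the residual vector in (4) is
$$
r_i=\mathbf 1\otimes\dot a_i+(I_T\otimes\Theta_0)\xi_i .
$$
Express $c_{i,0}$ as a linear function of coordinates $\zeta_i$ that span the same cross-sectional space and satisfy $N^{-1}\sum_i\zeta_i\zeta_i'=I$. If all $c_{i,0}$ vanish, omit $\zeta_i$. Put
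$$
\nu_i:=\begin{pmatrix}R^{-1/2}r_i\\ \zeta_i\end{pmatrix}=m_i+L\xi_i,\qquad S:=\frac1N\sum_i\nu_i\nu_i',
$$
with $m_i$ and $L$ nonrandom. By construction, $\operatorname ES=I$. Hence $LL'\preceq I$ and $N^{-1}\sum_im_im_i'\preceq I$. By Lemma 1a), every nonrandom symmetric matrix $V$ satisfies
$$
\operatorname E\big[\operatorname{tr}(V(S-I))\big]^2\le C\|V\|_F^2/N . \tag{A.6}
$$

For any $\tilde\vartheta$, we have $\tilde r_i=Hr_i+J\zeta_i$, where $H=\tilde{\mathcal A}\mathcal A^{-1}$ and $J$ is nonrandom. Put $K:=\tilde R^{-1/2}HR^{1/2}$ and $J_1:=\tilde R^{-1/2}J$. Then
$$
\mathcal Q(\tilde\vartheta)-\mathcal Q(\vartheta)=\Delta+\operatorname{tr}(V(S-I)),\qquad
V:=\begin{pmatrix}K'K-I&K'J_1\\J_1'K&J_1'J_1\end{pmatrix},
$$
where $\Delta:=\Delta_0+\|J_1\|_F^2$.

Let $f(x):=x-1-\log x$. Then $\Delta_0$ is the sum of $f$ over the eigenvalues of $K'K$, and $|x-1|\le C(\sqrt{f(x)}+f(x))$. Thus $\|K'K-I\|_F\le C(\sqrt\Delta+\Delta)$ and $\|K\|^2\le C(1+\Delta)$. It follows that
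$$
\|V\|_F\le C(\sqrt\Delta+\Delta). \tag{A.7}
$$

Next, note that
$$
\tilde R^{-1}=M\otimes\tilde\Sigma^{-1}+(I-M)\otimes(\tilde\Sigma+T\tilde\Omega)^{-1}.
$$
Let $q_{i,t}:=(w_{i,t}',c_{i,t-1}',c_{i,0}')'$, with time average $\bar q_i$. The display shows that $\tilde r_i'\tilde R^{-1}\tilde r_i$ is a linear combination of the entries of $\sum_tq_{i,t}q_{i,t}'$ and $\bar q_i\bar q_i'$. These entries are quadratic forms in $\nu_i$ whose coefficients depend on neither $i$ nor $\tilde\vartheta$. Therefore, as $\tilde\vartheta$ varies, $V$ stays in a nonrandom linear space $\mathcal L$ of symmetric matrices, with dimension at most $2(k+2kp)^2$.

Applying (A.6) to an orthonormal basis of $\mathcal L$ gives
$$
\varrho:=\sup_{V\in\mathcal L,\ \|V\|_F\le1}|\operatorname{tr}(V(S-I))|=O_P(N^{-1/2}).
$$
By (A.7), with probability tending to one and simultaneously for all $\tilde\vartheta$,
$$
\mathcal Q(\tilde\vartheta)-\mathcal Q(\vartheta)\ge\Delta-C\varrho(\sqrt\Delta+\Delta)\ge\Delta/2-C\varrho^2 .
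$$
On this event, $\inf\mathcal Q$ is finite, and $\Delta_0\le\Delta\le C\varrho^2+2/N$ at $\hat\vartheta$. Lemma 4 with $\epsilon=O_P(N^{-1/2})$ completes the proof. $\square$

### A.3. Asymptotic distribution of $\hat\theta_{BC}$

**Proof of Proposition 2.** *Reparametrization.* Up to a unit-specific constant, $\xi_{i,t,1}$ is a linear function of $z_{i,t}$. Apply the corresponding nonsingular transformation to $Z_i$, $b:=b(A,\Sigma)$, and $\hat b:=b(\hat A,\hat\Sigma)$, keeping the same symbols. The regressors become $(\xi_{i,t,1},c_{i,t-1}')'$, and the first coefficient becomes $\sigma_x\theta$. Partition
$$
B:=\sum_iZ_i'MZ_i,\qquad s:=\sum_iZ_i'Mu_i-N\hat b
$$
accordingly. Then
$$
\sigma_x(\hat\theta_{BC}-\theta)=\frac{s_1-B_{12}B_{22}^{-1}s_2}{B_{1\cdot2}},\qquad B_{1\cdot2}:=B_{11}-B_{12}B_{22}^{-1}B_{21}. \tag{A.8}
$$

For a nonrandom vector $v$, write $Z_iv=m_{iv}+\mathcal Z_v\xi_i$ with $m_{iv}$ nonrandom. Here $\mathcal Z_v=\mathcal S_v\mathcal T$, where $\mathcal S_v$ is the fixed linear map that forms $Z_iv$ from $(w_{i,1},\dots,w_{i,T})$, apart from constants. For the first unit vector, $\mathcal Z_v$ is the selection matrix $\mathcal E$ that extracts $(\xi_{i,t,1})_{t\le T_h}$.

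Write also $u_i=\mathcal U\xi_i$. By (2), $\|\mathcal U\|\le\sum_j\|\varphi_j\|\le\sqrt\ell\,\sigma_h$. By (3), $v'b=-\mathbf 1'\mathcal Z_v\mathcal U'\mathbf 1/T_h$.

*The estimated bias.* Let $\mathcal R:=\mathcal T^{-1}\hat{\mathcal T}$, which is lower triangular. The row vector $(\varphi_h',\dots,\varphi_0',0,\dots,0)$ is the row of $\mathcal T$ for $y_{i,h+1}$, with its first entry set to zero. The first row of $\mathcal R$ vanishes off the diagonal. Hence the estimated version of this row vector is obtained by multiplying it by $\mathcal R$ and again setting the first entry to zero. Consequently,
$$
\sum_j\|\hat\varphi_j-\varphi_j\|^2\le\|\mathcal R-I\|^2\sigma_h^2,\qquad
\|\hat{\mathcal U}-\mathcal U\|\le\|\mathcal R-I\|\sqrt\ell\,\sigma_h .
$$
Since $\hat\sigma_x/\sigma_x$ is the first entry of $\mathcal R$, Proposition 1 gives $\hat\tau_h/\tau_h\xrightarrow{p}1$.

Moreover, $v'\hat b=-\mathbf 1'\mathcal Z_v\mathcal R\,\hat{\mathcal U}'\mathbf 1/T_h$. With $\varsigma:=N^{1/4}\sqrt\ell\,\sigma_h$, we obtain, simultaneously for all $v$,
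$$
N|v'(\hat b-b)|\le\|\mathcal Z_v\|\,O_P(\sqrt N\varsigma). \tag{A.9}
$$

*The control block.* Let $D:=\operatorname EB_{22}$. For $v=(0,v_2')'$, the nonzero columns of $\mathcal Z_v$ belong to $k$ strictly lower-triangular Toeplitz matrices of order $T_h$. These matrices do not all vanish when $v_2\ne0$, because $T_h>p$ and $\Theta_0$ is nonsingular. Lemma 2b) therefore shows that $D\succ0$. If $v_2'Dv_2=1$, it also gives
$$
\sum_i\|Mm_{iv}\|^2+N\|M\mathcal Z_v\|_F^2=1,\qquad\|\mathcal Z_v\|\le5N^{-1/2}. \tag{A.10}
$$
For such $v$ and any nonrandom $G$, Lemma 1a) yields
$$
\operatorname{var}\Big(\sum_i(Z_iv)'MG\xi_i\Big)\le C\|G\|^2 . \tag{A.11}
$$
Take $G=\mathcal E$. The mean of the sum is $-N\mathbf 1'\mathcal Z_v\mathcal E'\mathbf 1/T_h$, which is at most $5\sqrt N$ in absolute value. Next take $G=\mathcal U$ and use (A.9). Letting $v_2$ run over the columns of $D^{-1/2}$, we find
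$$
\|D^{-1/2}B_{21}\|=O_P(\sqrt N),\qquad\|D^{-1/2}s_2\|=O_P(\varsigma). \tag{A.12}
$$

*Denominator.* For any $v$ with $v'(\operatorname EB)v=1$, the equality in (A.10) holds. Lemma 1a) then gives $\operatorname{var}(v'Bv)\le C\|M\mathcal Z_v\|_F^2\le C/N$.

If $v_1=1$, the column of $\mathcal Z_v$ that multiplies $\xi_{i,t,1}$ starts with $t-1$ zeros followed by a one. By Lemma 2a), $v'(\operatorname EB)v\ge N(T_h-1)/2$. In particular, $\operatorname EB\succ0$. Polarization now gives
$$
(\operatorname EB)^{-1/2}B(\operatorname EB)^{-1/2}=I+O_P(N^{-1/2}).
$$
Hence, with probability tending to one,
$$
B_{22}\succeq D/2,\qquad B_{1\cdot2}=\min_{v_1=1}v'Bv\ge NT_h/8 .
$$
Also $B_{11}=N(T_h-1)+O_P(\sqrt{NT})$ by Lemma 1a), and $B_{12}B_{22}^{-1}B_{21}=O_P(N)$ by (A.12). Therefore
$$
NT_h/B_{1\cdot2}=1+O_P(T^{-1/2}). \tag{A.13}
$$

*Numerator.* Decompose
$$
s_1=\sum_i\xi_i'\mathcal E'\mathcal U\xi_i-\sum_i\big(\xi_i'\mathcal E'(I-M)\mathcal U\xi_i+b_1\big)-N(\hat b_1-b_1).
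$$
The first sum equals $\sigma_h\sqrt{NT_h}\,S_N$. The second is centered. Its variance is at most $CN\ell\sigma_h^2$, since $I-M$ is a projection of rank one. The last term is $O_P(\sqrt N\varsigma)$ by (A.9). By (A.12), $B_{12}B_{22}^{-1}s_2=O_P(\sqrt N\varsigma)$ as well. Because $\varsigma/(\sqrt T\sigma_h)=\rho^{1/4}$, (A.8) and (A.13) give
$$
\frac{\sqrt{NT_h}(\hat\theta_{BC}-\theta)}{\tau_h}=\big(1+O_P(T^{-1/2})\big)\big(S_N+O_P(\rho^{1/4})\big).
$$

The sum $\sum_t\xi_{i,t,1}u_{i,t}$ has the form in Lemma 1b), with $\xi_{i,t,1}$ and the remaining elements of $\xi_{i,t}$ treated as separate independent vectors. It has variance $T_h\sigma_h^2$ and bounded kurtosis, and it is iid over $i$. Lyapunov's theorem gives $S_N\xrightarrow{d}\mathcal N(0,1)$. Since $T^{-1/2}\le\rho^{1/4}$, (7) follows.

For the FE estimator, set $\hat b=0$. Then (A.9) holds with $\varsigma=\sqrt{N\ell}\,\sigma_h$, and the rest of the argument is unchanged. $\square$

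### A.4. Asymptotic distribution of $\hat\theta_{FB}$

**Proof of Proposition 3.** With an observed shock, the reparametrization in Section A.3 leaves $\delta$ unchanged. Write $\hat\delta$ for the estimator used in (6), and let $\hat\theta$ be the corresponding BC or FE estimator. The normal equations give
$$
\hat\delta-\delta=B_{22}^{-1}\big(s_2-B_{21}\sigma_x(\hat\theta-\theta)\big).
$$
By (A.12) and Proposition 2, $\|D^{1/2}(\hat\delta-\delta)\|=O_P(\varsigma)$. The ratio $\varsigma/(\sqrt{NT}\sigma_h)$ equals $N^{-1/4}\sqrt{\ell/T}$ for BC and $\sqrt{\ell/T}$ for FE. Thus, in all cases covered by the proposition,
$$
\|D^{1/2}(\hat\delta-\delta)\|=o_P(\sqrt{NT}\sigma_h). \tag{A.14}
$$

The sums in (6) run over $n:=T-4h-2\ge T/5$ dates. Let $\xi^f_{i,t}:=x^f_{i,t}/\sigma_x$, and put
$$
G_i:=\sum_t\xi^f_{i,t}x^b_{i,t}/\sigma_x,\qquad U_i:=\sum_t\xi^f_{i,t}u^b_{i,t},\qquad J_i:=\sum_t\xi^f_{i,t}c^b_{i,t-1}.
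$$
Then
$$
\sigma_x(\hat\theta_{FB}-\theta)=\frac{\sum_i\big(U_i-(\hat\delta-\delta)'J_i\big)}{\sum_iG_i},\qquad
\sigma_x^2\,\widehat{\mathrm{se}}^2=\frac{\sum_i\hat U_i^2}{(\sum_iG_i)^2}, \tag{A.15}
$$
where $\hat U_i:=U_i-(\hat\delta-\delta)'J_i-\sigma_x(\hat\theta_{FB}-\theta)G_i$.

Let $\mathcal C_f$ and $\mathcal C_b$ be the matrices that form the forward and backward averages. Each has $n$ rows, which average nested sets of $1,\dots,n$ terms. Hardy's inequality,
$$
\sum_m\Big(\frac1m\sum_{j\le m}x_j\Big)^2\le4\sum_jx_j^2,
$$
shows that both have spectral norm at most 2. The two demeaning transformations therefore have norm at most 3.

*The terms $G_i$ and $J_i$.* We have $\operatorname EG_i=n$, and $\operatorname{var}G_i\le CT$ by Lemma 1a). Hence
$$
\sum_iG_i=Nn(1+o_P(1)),\qquad\sum_iG_i^2=O_P(Nn^2).
$$
Next, $\operatorname EJ_i=0$, because $c^b_{i,t-1}$ depends only on innovations dated before $t$. Backward demeaning annihilates constants, so its matrix is unchanged when multiplied on the right by $M$. Thus (A.11) applies with $\|G\|\le9$ and gives $\sum_i\operatorname E\|D^{-1/2}J_i\|^2\le C$. By independence over $i$ and (A.14),
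$$
\sum_i(\hat\delta-\delta)'J_i=o_P(\sqrt{NT}\sigma_h),\qquad
\sum_i\big((\hat\delta-\delta)'J_i\big)^2=o_P(NT\sigma_h^2). \tag{A.16}
$$

*The term $U_i$.* Write $U_i=U_i^0+U_i^1$, where $U_i^0:=\sum_t\xi_{i,t,1}u_{i,t}$ is summed over the $n$ dates. The sum $U_i^0$ contains products of innovations at most $h$ periods apart. Because of the gaps in the two averages, $U_i^1$ contains only products more than $h$ periods apart. The two parts are therefore uncorrelated, and
$$
V:=\operatorname EU_i^2=n\sigma_h^2+\operatorname E(U_i^1)^2 .
$$
Let $\mathcal U_n$ consist of the rows of $\mathcal U$ for the $n$ dates. Lemma 1a) gives
$$
\operatorname E(U_i^1)^2\le C\big(\|\mathcal C_b\mathcal U\|_F^2+\|\mathcal C_f'\mathcal U_n\|_F^2\big).
$$
An average of $m$ consecutive $u_{i,t}$ has variance at most $\sigma_h^2\min(1,\ell/m)$. Hence $\|\mathcal C_b\mathcal U\|_F^2\le\sigma_h^2\ell(1+\log(T/\ell))$.

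For the second norm, split the rows of $\mathcal C_f$, and the matching rows of $\mathcal U_n$, into two groups. At most $\ell$ rows average $\ell$ or fewer terms. They contribute at most $2\sqrt\ell\,\sigma_h$ to $\|\mathcal C_f'\mathcal U_n\|_F$, since each row of $\mathcal U$ has norm $\sigma_h$. The remaining rows of $\mathcal C_f$ have squared Frobenius norm at most $\log(T/\ell)$, so they contribute at most $\sqrt{\log(T/\ell)}\,\|\mathcal U\|$. Since $\log(T/\ell)>1$, we conclude that
$$
n\sigma_h^2\le V\le n\sigma_h^2+C\sigma_h^2\,\ell\log(T/\ell). \tag{A.17}
$$

*Conclusion.* The $U_i$ are iid with mean zero, and they have bounded kurtosis by Lemma 1b). Hence
$$
\sum_iU_i/\sqrt{NV}\xrightarrow{d}\mathcal N(0,1),\qquad\sum_iU_i^2/(NV)\xrightarrow{p}1 .
$$
By (A.15)–(A.17),
$$
\sigma_x n\sqrt{N/V}\,(\hat\theta_{FB}-\theta)\xrightarrow{d}\mathcal N(0,1).
$$
It follows that $\sigma_x^2(\hat\theta_{FB}-\theta)^2\sum_iG_i^2=O_P(V)$. Together with (A.16), this gives $\sum_i\hat U_i^2/(NV)\xrightarrow{p}1$.

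This proves a), and b) with $\omega:=T_hV/(n^2\sigma_h^2)$. The bounds on $\omega$ follow from (A.17) and $1\le T_h/n\le1+15\ell/T$. Part c) follows from these bounds and (A.14). $\square$

### A.5. Lower bounds

**Proof of Proposition 4.** We use Le Cam's two-point method.

*Construction.* Set all initial values to zero, and let
$$
x_{i,t}=f_{i,t}+e_{i,t},\qquad y_{i,t}=f_{i,t}-e_{i,t},\qquad f_{i,t}=a_i^f+\alpha f_{i,t-1}+\varepsilon_{i,t}.
$$
Here $\varepsilon_{i,t}\sim\mathcal N(0,\sigma^2)$. The variable $e_{i,t}$ and the remaining $k-2$ elements of $w_{i,t}$ are standard normal. All these variables are mutually independent. Given the $a_i^f$, this DGP belongs to $\mathcal P$, and
$$
\theta=\frac{\alpha^h\sigma^2-1\{h=0\}}{1+\sigma^2}.
$$
For $0<g\le1/T$, consider two laws:

- $P_0$ has $\alpha=\sigma^2=1$ and $a_i^f=0$.
- $P_1$ has $\alpha=\sigma^2=1-g$, with the $a_i^f$ drawn independently from $\mathcal N(0,g)$.

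The law $P_1$ is a mixture of members of $\mathcal P$ that share the same $\theta$ and $\tau_h$. Denote the impulse responses under the two laws by $\theta_0$ and $\theta_1$.

For $h=0$, $\theta_0-\theta_1\ge g/2$. For $h\ge1$, the inequality $2-g\ge2\sqrt{1-g}$ gives
$$
\theta_0-\theta_1\ge\tfrac12\big(1-(1-g)^{h+1/2}\big)\ge g\ell/8 .
$$
Under both laws, $\sigma_x^2\ge1$ and $\sigma_h^2\le\ell+1$, so $\tau_h\le\sqrt{2\ell}$. Since $T_h\ge T/2$, under either law,
$$
\frac{\sqrt{NT_h}\,(\theta_0-\theta_1)}{\tau_h}\ge\frac{g\sqrt{NT\ell}}{16}. \tag{A.18}
$$

*Distance between the laws.* The two laws differ only in the distribution of $f$. The path of $f$ corresponds one-to-one to that of $r_{i,t}:=f_{i,t}-(1-g)f_{i,t-1}$. Under $P_1$, this vector is centered Gaussian with covariance matrix $R_1:=(1-g)I+g\mathbf 1\mathbf 1'$. Let $L$ be the strictly lower-triangular matrix of ones. Under $P_0$, the covariance matrix is
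$$
(I+gL)(I+gL)'=R_1+g^2LL'.
$$
The matrix $E:=g^2R_1^{-1/2}LL'R_1^{-1/2}$ is positive semidefinite, with $\|E\|_F\le g^2T^2$. The Kullback–Leibler divergence of $P_0$ from $P_1$ is
$$
\tfrac N2\big(\operatorname{tr}E-\log\det(I+E)\big)\le Ng^4T^4/4 .
$$
Take $g:=\gamma N^{-1/4}/T$ with $0<\gamma\le1$. By Pinsker's inequality, the total variation distance between $P_0$ and $P_1$ is at most $\gamma^2/2$. The right side of (A.18) becomes $\gamma\rho^{1/4}/16$.

*Part a).* Let $\gamma=1$. The events $\mathcal F_j:=\{|\hat\theta-\theta_j|\ge(\theta_0-\theta_1)/2\}$, $j=0,1$, cover the sample space. Hence $P_0(\mathcal F_0)+P_1(\mathcal F_1)\ge1/2$. A supremum over $\mathcal P$ dominates any mixture, so (A.18) gives the claim.

*Part b).* Pass to a subsequence with $\rho\ge\rho_*>0$. Suppose that uniform convergence holds, with $\tau_h$ multiplied by a factor of at most $\bar c$. Let $\Phi$ denote the standard normal distribution function. Then $P_0(\hat\theta\le\theta_0)\to1/2$, while (A.18) gives
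$$
\liminf P_1(\hat\theta\le\theta_0)\ge\Phi\big(\gamma\rho_*^{1/4}/(16\bar c)\big).
$$
Therefore $\Phi(\gamma\rho_*^{1/4}/(16\bar c))-1/2\le\gamma^2/2$. This is false for small $\gamma$.

*Part c).* Take $g:=\gamma/T$, and multiply all period-$t$ innovations under both laws by $\sqrt{s_t}$, where $s_t:=(1-g)^{t-1}$. Note that $g\sum_{j<t}s_j=1-s_t$. Under $P_0$, for $t>t'$,
$$
\operatorname{cov}(r_{i,t},r_{i,t'})=gs_{t'}+g^2\sum_{j<t'}s_j=g,\qquad
\operatorname{var}(r_{i,t})=s_t+g^2\sum_{j<t}s_j=(1-g)s_t+g .
$$
These are exactly the covariances under $P_1$, so the two laws coincide. The right side of (A.18) is now $\gamma\sqrt{N\ell/T}/16$. The arguments for a) and b) apply with total variation distance zero. $\square$
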